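\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The power of multiple testing under arbitrary dependence among sparse hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known how to test optimally when the states of the hypotheses are dependent, but not how much power the optimal test has. We determine this power for sparse problems, allowing any joint law of the states and the non-null observations. Each subset of the false nulls is given a score, which weighs its log likelihood ratio against the length of its description. Up to a bounded change in the score per signal, the conditional likelihoods of the hypotheses are close to the indicator of the subset with the highest score, and the size of this subset is the optimal number of true discoveries at every fixed false discovery rate (FDR) level. The bounds are nonasymptotic. An explicit procedure matches them with an approximate model, while controlling the FDR for every configuration of the nulls. For Gaussian signals, the power becomes the slope of an entropy functional of the states. For the sparse binary hidden Markov model it is found in closed form, uniformly in the signal strength and the strength of dependence.
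\end{abstract}

\section{Introduction}

When the hypotheses in a large testing problem are dependent, the evidence at one site bears on the others. The best way to use this evidence under the false discovery rate (FDR) criterion \cite{BH} is well understood. An ``oracle'' who knows the joint law should reject the nulls whose conditional likelihoods, given all the data, are smallest; see \cite{SC} and the Appendix of \cite{Chi}. For a fixed hidden Markov model (HMM), the oracle can be mimicked by empirical Bayes methods \cite{ACG}.

These results identify the optimal procedure without saying what it achieves. Chi \cite{Chi} asked by what mechanism the dependence acts on the conditional likelihoods, and expanded the likelihood ratios of an HMM to second order around zero signal strength. Our aim is to answer the same question in the range where the power passes from 0 to 1, when false nulls are rare. The answer does not require a Markov structure. We first describe it for the basic model of \cite{Chi}.

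\begin{example}\label{ex:intro}
Let the states $\eta_t=\one\{H_t\text{ is false}\}$, $1\le t\le n$, form a stationary Markov chain, and let $X_t=Z_t+\mu\eta_t$ with $Z_t$ i.i.d.\ $N(0,1)$. Let $\pi=\Pr\{\eta_t=1\}$ be small and put $L=\ln(1/\pi)$. The false nulls come in runs, whose length $\ell$ is geometric with some mean $m$.

The log likelihood ratio of a run of length $\ell$ is $N(\mu^2\ell/2,\mu^2\ell)$, while it takes about $L$ nats to say roughly where the run lies. We shall see that the oracle finds the runs whose evidence exceeds this cost and misses the others. The fraction of false nulls that it rejects is therefore close to
\begin{equation}\label{eq:Psi}
\Psi(\mu)=\frac1m\,\E\Bigl[\ell\,\Phi\Bigl(\frac{\mu\sqrt\ell}{2}-\frac{L}{\mu\sqrt\ell}\Bigr)\Bigr],
\end{equation}
whatever the FDR level. Under independence, $\ell\approx1$ and there is one transition, at $\mu=\sqrt{2L}$. For fixed $m>1$ there is a staircase of transitions, at $\sqrt{2L/j}$, $j\ge1$. For large $m$ the steps merge into the curve $(1+1/y)e^{-1/y}$, where $y=m\mu^2/(2L)$. The second order term in \cite{Chi} is proportional to $\mu^2\sum_t r^{2|t|}$, with $r$ the nontrivial eigenvalue of the chain. For large $m$ this is about $m\mu^2$, so discoveries begin when that term reaches the order of $L$.
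\end{example}

We show that this comparison of evidence with cost governs every dependence structure. There are three difficulties. First, a general law has no runs, and the cost of a group of signals depends on which other groups have been found. All subsets of the false nulls therefore have to be compared at once. We call the best one the \emph{core}. It is defined from the false nulls and their observations alone, so the null noise, which is what makes the posterior hard to analyze, disappears from the problem.

Second, the steps in \eqref{eq:Psi} are resolved only if the log likelihood is controlled to $o(\mu)$ per signal, and long runs of weak signals need an error $o(1)$ per signal. Our bounds have an error of constant order per signal in general, and a smaller one when the false nulls lie in a structured family of sets.

Third, the oracle's guarantee rests on its model. We give a procedure that controls the FDR for every fixed configuration, and whose loss of power is bounded in terms of the relative entropy between the true law and a working model.

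Without structure on the false nulls, the boundary $\sqrt{2L}$ is studied in \cite{AC}, and Abraham, Castillo and Roquain \cite{ACR} found the exact shape of the transition. Nie and Wu \cite{NW} determined the optimal tradeoff in the two-group model with fixed parameters. Zhao and Sun \cite{ZS} use a working HMM with finite-sample FDR control.

The closest work to ours concerns planted structures. All-or-nothing transitions are proved under overlap conditions in \cite{NWZ}, for planted subgraphs in \cite{MNSSZ}, and for weighted sparse graphs in \cite{HL}. Zadik \cite{Z} relates the integrated Bayes error of a Gaussian model to rate distortion theory, up to universal constants. Lee, Pernice, Rajaraman and Zadik \cite{LPRZ} give a sharp variational formula for the Bayes error when a random copy of a sufficiently dense graph is united with Bernoulli noise. For general classes of sets in the same noise, they find the minimax error up to a constant factor in the noise density. Theorems \ref{thm:post} and \ref{thm:pow} have the accuracy of this last result, but they hold for each prior and for general observations, and they identify which signals are found. Our device of averaging out the noise off the true set, and comparing with a posterior sample, comes from the proof in \cite{MNSZ} of the spread lemma of \cite{ALWZ,FKNP}. Our procedure applies the e-BH rule \cite{WR} to new compound e-values, in the sense of \cite{IWR}.

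Section \ref{sec:main} states the general results. Section \ref{sec:gauss} specializes them to Gaussian signals and to the binary HMM. Proofs are in Section \ref{sec:proof}, and the Appendix treats the sum of the FDR and the false negative rate.

\section{Main results}\label{sec:main}

\subsection{The setup}

Let $H_t$, $t\in I$, be finitely many nulls, and let $A\subset I$ be the random set of false ones. The observations $X=(X_t)$ take values in a standard Borel space, on which $P_0$ is a known distribution. Write $X_T=(X_t,\,t\in T)$, and let $\Ent$ denote Shannon entropy in nats.

\subsubsection*{Assumptions}
\begin{enumerate}
\item Given $A$ and $X_A$, the variables $X_t$, $t\notin A$, are i.i.d.\ with law $P_0$.
\item If $\Pr\{A=U\}>0$, then the law of $X_U$ given $A=U$ has finite relative entropy with respect to $P_0^U$.
\end{enumerate}

Fix a family $\cL$ of subsets of $I$ that contains $\emptyset$ and $I$ and is closed under intersection. Let $S$ be the smallest member of $\cL$ containing $A$. Put
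\[
\kappa(U)=\ln\#\{T\in\cL: T\subset U\},\qquad k=\E|A|,\qquad K=\E\kappa(S),\qquad d=\E|S\setminus A|,
\]
and suppose $k>0$.

By a \emph{density} we mean a function $f(T,x_T)\ge0$, $T\in\cL$, such that $\sum_T\int f\,dP_0^T=1$. For $T\subset U$, let $f_U(T,x_T)=\int f(U,x_U)\,dP_0^{U\setminus T}$, and define
\begin{equation}\label{eq:thin}
\Theta f(T,x_T)=\sum_{U\in\cL,\ U\supset T}e^{-\kappa(U)}f_U(T,x_T).
\end{equation}
This is again a density. Let $h$ be the density of $(S,X_S)$ and put $g=\Theta h$. Then $g$ is the density of $(\tau,X_\tau)$, where $\tau$ is drawn uniformly from the members of $\cL$ contained in $S$. We abbreviate $f(T,X_T)$ to $f(T)$.

\subsubsection*{Remarks}

1. Nothing is assumed about the law of $A$, and the non-null observations may be dependent. In particular, finite state HMMs with a common null distribution are covered, with any transition probabilities.

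2. The choice $\cL=2^I$ is always available. Then $S=A$, $d=0$, $K=k\ln2$, and $\tau$ keeps each false null with probability $1/2$. Smaller families, such as unions of blocks or submatrices, can have $K\ll k$. They are used for weak signals.

3. If, given $A$, the non-null observations are i.i.d.\ with law $P_1$, and $\cL=2^I$, then
\[
\ln g(T)=\sum_{t\in T}\ln\frac{dP_1}{dP_0}(X_t)-\ln\frac1{\Pr\{\tau=T\}}.
\]
This is the evidence for $T$ minus the cost of describing $T$.

\subsection{Conditional likelihoods and power}

For $\lambda\in\mathbb R$, the \emph{core} $C_\lambda$ is the maximizer of $\ln g(T)-\lambda|T|$ over $T\in\cL$ with $T\subset S$, ties being broken by a fixed order. Define
\begin{equation}\label{eq:FN}
F(\lambda)=\E\max_{T\in\cL,\ T\subset S}\{\ln g(T)-\lambda|T|\},\qquad N(\lambda)=\E|C_\lambda|.
\end{equation}
The function $N$ is nonincreasing. Let $p_t=\Pr\{t\in A\mid X\}$.

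\begin{theorem}\label{thm:post}
Under Assumptions 1 and 2, for every $\lambda>0$,
\begin{equation}\label{eq:two}
\E\sum_{t\in C_\lambda}(1-p_t)\le\frac{2K}{\lambda}+d,\qquad
\E\sum_{t\in I}p_t^2\le N(-\lambda)+\frac{2K}{\lambda}.
\end{equation}
Consequently,
\begin{equation}\label{eq:L2}
\E\sum_{t\in I}\bigl(p_t-\one\{t\in C_\lambda\}\bigr)^2\le N(-\lambda)-N(\lambda)+\frac{6K}{\lambda}+2d .
\end{equation}
\end{theorem}

A procedure is a set $R\subset I$ of rejected nulls, determined by $X$ and possibly by an independent random variable. Following the Appendix of \cite{Chi}, let $\Pow(\alpha)$ be the largest value of $\E|R\cap A|$ among nonrandomized procedures with
\begin{equation}\label{eq:crit}
\E\Bigl[\frac{|R\setminus A|}{|R|\vee1}\Bigm|X\Bigr]\le\alpha .
\end{equation}

\begin{theorem}\label{thm:pow}
Let Assumptions 1 and 2 hold, and let $\lambda>0$. Every procedure satisfies
\begin{equation}\label{eq:conv}
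\E|R\cap A|\le N(-\lambda)+\frac{2K}{\lambda}+2\sqrt{\frac{K\,\E|R|}{\lambda}} .
\end{equation}
For every $\alpha\in(0,1)$,
\begin{equation}\label{eq:pow}
N(\lambda)-\frac2\alpha\Bigl(\frac K\lambda+d\Bigr)\le\Pow(\alpha)\le N(-\lambda)+\frac{2K}{\lambda}+2\sqrt{\frac{Kk}{(1-\alpha)\lambda}} .
\end{equation}
\end{theorem}

For $\cL=2^I$, the error terms are a small fraction of $k$ as soon as $\lambda$ is a large constant, uniformly over all models. In a sparse problem the evidence and the cost are typically both large for each signal, so a shift by a constant matters only at a critical point. Away from such points $N(-\lambda)\approx N(\lambda)$, and then $p_t$ is near 1 on the core and near 0 elsewhere. This also explains why $\alpha$ does not enter the leading terms. When both evidence and cost stay bounded, as in a fixed HMM, the bounds do not determine the power.

The upper bound in \eqref{eq:pow} uses only $\E|R\setminus A|\le\alpha\E|R|$, so \eqref{eq:pow} also holds under the marginal FDR criterion. Under the unconditional FDR criterion, one can gain power by rejecting everything with a small probability \cite{NW}. The Appendix shows that the core remains the benchmark once such errors are charged for.

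\subsection{Testing without the true law}

Let $\cL=2^I$. Let $f$ be any density, regarded as a working model, whose marginals $f_U(T,x_T)$ are finite everywhere. For $T\subset U\subset I$ and $\lambda>0$, put
\[
w(U,T)=2^{-|U|}e^{-\lambda|T|}f_U(T,X_T).
\]
Let $\langle\cdot\rangle$ denote the average over pairs $(U,T)$ with weights proportional to $w$. This is a posterior for a model in which each false null reveals itself only with a small probability. Define
\begin{equation}\label{eq:e}
e_t=\frac{e^\lambda}{1+e^{-\lambda}}\Bigl\langle\frac{\one\{t\in T\}}{|U|\vee1}\Bigr\rangle .
\end{equation}
Call a set $B$ \emph{self-consistent} if $e_t\ge1/(\alpha|B|)$ for all $t\in B$. Unions of such sets are self-consistent. The procedure rejects the largest one, denoted $\hat R$.

\begin{theorem}\label{thm:adapt}
1. For every fixed set $A$ and every law of $X$ satisfying Assumption 1,
\[
\E\bigl[|\hat R\setminus A|/(|\hat R|\vee1)\bigr]\le\alpha .
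\]

2. Let $A$ be random and let Assumptions 1 and 2 hold. Put $D=\E\ln[h(A)/f(A)]$. If $\lambda\ge4$ and $\alpha e^\lambda\ge2\lambda^4$, then
\[
\E|\hat R\cap A|\ge N(2\lambda)-\frac{13k+2D}{\lambda}.
\]
\end{theorem}

Thus the working model may be wrong by a constant number of nats per signal at little cost. If $f$ is a uniform mixture of $M$ candidates, then $D$ exceeds the relative entropy to the best candidate by at most $\ln M$. So one procedure can adapt to $e^{O(k)}$ dependence structures at once.

\section{Gaussian signals}\label{sec:gauss}

In this section $X_t=Z_t+\mu\one\{t\in A\}$, where $\mu>0$ and the $Z_t$ are i.i.d.\ $N(0,1)$ and independent of $A$.

\subsection{Power and entropy}

To first order, the noise can be removed from \eqref{eq:FN} altogether. Define
\begin{equation}\label{eq:Gamma}
\Gamma(\beta)=\max_T\{\beta\,\E|T|-\Ent(T)\},\qquad\beta\in\mathbb R,
\end{equation}
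where the maximum is over all random $T\in\cL$, jointly distributed with $S$, such that $T\subset S$. The function $\Gamma$ is convex and depends only on the law of the states. Let $k\gamma(\beta)$ be its right derivative. Equivalently, $k\gamma(\beta)$ is the largest value of $\E|T|$ among the maximizers.

\begin{theorem}\label{thm:gauss}
Suppose $\delta:=\sqrt{K/(k\mu^2)}+d/k\le1$. For $\eps,\alpha\in(0,1)$,
\[
\gamma\Bigl((1-\eps)\frac{\mu^2}2\Bigr)-\frac{c_\alpha\delta}{\eps}\le\frac{\Pow(\alpha)}k\le\gamma\Bigl((1+\eps)\frac{\mu^2}2\Bigr)+\frac{c_\alpha\delta}{\eps},
\]
where $c_\alpha$ depends only on $\alpha$. The upper bound holds for every procedure with $\E|R|\le k/(1-\alpha)$.
\end{theorem}

For $\cL=2^I$ we have $\delta<1/\mu$. Hence, as $\mu\to\infty$, the power under any dependence is $\gamma((1+o(1))\mu^2/2)$, in the sense of the two bounds. This gives a criterion for when dependence matters.

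\begin{cor}\label{cor:iff}
Consider a sequence of models with $L=\ln(|I|/k)\to\infty$, $\Ent(A)/(kL)\to\theta$ and $\mu^2/(2L)\to y\in(0,\infty)$. If $y>1$, then $\Pow(\alpha)/k\to1$. If $y<1$, then
\[
1-\frac\theta y\le\liminf\frac{\Pow(\alpha)}k\le\limsup\frac{\Pow(\alpha)}k\le\frac{1-\theta}{1-y}.
\]
\end{cor}

Independent states with a common marginal have $\theta=1$. Therefore dependence allows nonvanishing power at some $y<1$ if and only if it removes a positive fraction of the entropy of the states.

\subsection{The binary HMM}

We return to Example \ref{ex:intro}. The chain leaves state 1 with probability $1/m$, $m\ge1$, and enters it with probability $q=\pi/[m(1-\pi)]$. Thus $k=n\pi$ and $\Pr\{\ell=j\}=m^{-1}(1-1/m)^{j-1}$.

\begin{theorem}\label{thm:hmm}
Fix $\alpha\in(0,1)$. If $\pi\to0$ and $m/n\to0$, then
\[
\sup_{\mu>0}\Bigl|\frac{\Pow(\alpha)}{k}-\Psi(\mu)\Bigr|\to0 .
\]
\end{theorem}

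If $m$ is fixed and $\mu=\sqrt{2L/j}+c$, the limit is
\[
m^{-1}\E[\ell\one\{\ell>j\}]+m^{-1}j\Pr\{\ell=j\}\,\Phi(c\sqrt j).
\]
For $m=j=1$ this is $\Phi(c)$, the transition found in \cite{ACR}. If $m\to\infty$ and $m\mu^2/(2L)\to y$, the limit is $(1+1/y)e^{-1/y}$. This case includes $\mu\to0$.

\subsection{Examples}

\begin{example}[Unknown chain]
In Theorem \ref{thm:hmm}, let $m$ be bounded, $\mu\le\ln n$, and $\ln\ln n\le k\le n^{1-a}$ for some $a>0$. Let $f$ be the uniform mixture of the Gaussian HMMs that start from $\eta_0=0$, with exit probability $1/2$, entry probability in $\{2^{-i}:1\le i\le\lceil\log_2n\rceil\}$, and mean in $\{1,\dots,\lceil\ln n\rceil\}$. One component has entry probability within a factor 2 of $q$ and mean within 1 of $\mu$. By the chain rule, the relative entropy to it is $O(nq+k)=O(k)$. Hence $D=O(k)$.

Take $\lambda=(\ln n)^{1/4}$. Along any subsequence on which $\Psi(\mu)$ stays away from 0, $\mu$ is at least of order $\sqrt{\ln n}$. Theorem \ref{thm:adapt} and \eqref{eq:Nhmm} below then give $\E|\hat R\cap A|\ge k(\Psi(\mu)-o(1))$. The procedure uses none of $\pi$, $m$, $\mu$, and its FDR is at most $\alpha$ even if the states are not Markov. It is computed in polynomial time by forward and backward recursions that keep track of $|U|$.
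\end{example}

\begin{example}[Symmetric classes]
Let a finite group act on $I$ and preserve $\cL$, and let $A$ be a uniformly random image of $A_0\in\cL$. Write $O_T$ for the size of the orbit of $T$. For fixed $T\in\cL$, $\Pr\{T\subset A\}\le e^K/O_T$, which bounds $\Ent(T)$ from below in \eqref{eq:Gamma}. Taking for $T$ the image of a fixed subset of $A_0$ gives a bound in the other direction. Thus
\[
0\le\Gamma(\beta)-\max_{T\in\cL,\ T\subset A_0}\{\beta|T|-\ln O_T\}\le K .
\]
With $\cL=2^I$, this gives the power curve of any planted graph with Gaussian weights as $\mu\to\infty$.

For an $s_1\times s_2$ submatrix of an $n_1\times n_2$ matrix, let $\cL$ be the product sets and suppose $L_i=\ln(n_i/s_i)\to\infty$. Then $K\le(s_1+s_2)\ln2$, and an $a\times b$ set contributes $\beta ab-aL_1-bL_2+O(s_1+s_2)$. A bilinear function on a rectangle is largest at a corner. So the power jumps from 0 to 1 at $\mu^2=2(s_1L_1+s_2L_2)/(s_1s_2)$, which may tend to 0. For related results on submatrices, see \cite{HWX,NWZ}.
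\end{example}

\section{Technical details}\label{sec:proof}

Sums and maxima over sets are taken over members of $\cL$.

\subsection{Basic facts}

By Assumption 1, given $(S,X_S)$ the variables $X_t$, $t\notin S$, are i.i.d.\ with law $P_0$. Hence $\Lambda=\sum_Uh(U)$ is the density of $X$ with respect to $P_0^I$, and $\Pr\{S=U\mid X\}=h(U)/\Lambda$. By Assumption 2 and convexity of relative entropy, $\ln h(S)$, $\ln g(\tau)$ and $\ln\Lambda$ are integrable. Since $\Pr\{\tau=T\mid S,X\}\ge e^{-\kappa(I)}$ for $T\subset S$, the function $F$ is finite.

Inserting $C_a$ into the maxima that define $F(a\pm\lambda)$ gives
\begin{equation}\label{eq:chord}
\frac{F(a)-F(a+\lambda)}\lambda\le N(a)\le\frac{F(a-\lambda)-F(a)}\lambda,\qquad a\in\mathbb R,\ \lambda>0 .
\end{equation}
Also, $\sum_Tg(T)$ is a probability density with respect to $P_0^I$. Since relative entropy is nonnegative,
\begin{equation}\label{eq:Lam}
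\E\ln\Lambda\ge\E\ln\sum_Tg(T)\ge F(0).
\end{equation}

\subsection{Two inequalities}

The first inequality shows, in particular, that no density scores the subsets of $S$ much higher than $g$ does. The second bounds a sum over all sets by the maximum over subsets of $S$.

\begin{lemma}\label{lem:a}
Let $f$ and $f'$ be densities, with $D=\E\ln[h(S)/f(S)]<\infty$. Then
\[
\E\ln\sum_{T\subset S}\frac{f'(T)}{\Theta f(T)}\le K+D.
\]
In particular, $\E\ln\sum_{T\subset S}f'(T)/g(T)\le K$.
\end{lemma}

\begin{proof}
Since $D<\infty$, the law with density $h$ is absolutely continuous with respect to the law with density $f$. So, almost surely, $\Theta f(T)>0$ for all $T\subset S$. By \eqref{eq:thin},
\[
\E\Bigl[e^{-\kappa(S)}\frac{f(S)}{h(S)}\sum_{T\subset S}\frac{f'(T)}{\Theta f(T)}\Bigr]
\le\sum_T\int_{\Theta f>0}\Theta f\cdot\frac{f'}{\Theta f}\,dP_0^T\le1 .
\]
Apply Jensen's inequality to the logarithm. For the last claim take $f=h$.
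\end{proof}

\begin{lemma}\label{lem:b}
For every density $f$ and every $a\in\mathbb R$,
\[
\E\ln\sum_Uf(U)\,e^{-\kappa(U)-a|U\cap S|}\le F(a)+K .
\]
\end{lemma}

\begin{proof}
Given $(S,X_S)$, the conditional expectation of $f(U)$ is $f_U(U\cap S)$. Group the sets $U$ by $T=U\cap S$, which lies in $\cL$. The conditional expectation of the sum is then at most
\[
\sum_{T\subset S}\Theta f(T)e^{-a|T|}\le\max_{T\subset S}\bigl\{g(T)e^{-a|T|}\bigr\}\sum_{T\subset S}\frac{\Theta f(T)}{g(T)} .
\]
Use the conditional Jensen inequality, and then Lemma \ref{lem:a} with $f'=\Theta f$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:post} and \ref{thm:pow}}

\begin{lemma}\label{lem:rep}
Let $\lambda>0$ and let $j\ge1$ be an integer. Then
\begin{align}
\E\sum_tp_t^2&\le N(-\lambda)+2K/\lambda,\label{eq:rep0}\\
\E\sum_tp_t[1-(1-p_t)^j]&\le N(-\lambda)+(j+2)K/\lambda.\label{eq:repj}
\end{align}
\end{lemma}

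\begin{proof}
Allow $j=0$ for the moment. Given $X$, let $S_1,\dots,S_j$ be independent samples from the conditional law of $S$, independent of $S$. Put
\[
Y=(X,\ S_1,\dots,S_j,\ S\cap S_1,\dots,S\cap S_j).
\]
Given $S_i$, the set $S\cap S_i$ takes at most $e^{\kappa(S_i)}$ values. By the chain rule,
\begin{equation}\label{eq:side}
\Ent(S\mid X)=\Ent(S\mid X,S_1,\dots,S_j)\le\Ent(S\mid Y)+jK .
\end{equation}

Let $Q$ be the conditional law of $S$ given $Y$, and draw $S'$ from $Q$, independently of $S$ given $Y$. Then $(S',Y)$ has the law of $(S,Y)$. For any weights $v(U)\ge0$,
\[
\ln\sum_Uv(U)\ge\sum_UQ(U)\ln\frac{v(U)}{Q(U)}.
\]
Apply this to the sum in Lemma \ref{lem:b}, with $f=h$ and $a=-\lambda$, to get
\[
F(-\lambda)+K\ge\E\ln h(S')-\E\kappa(S')+\lambda\E|S\cap S'|+\Ent(S\mid Y).
\]
Here $\E\kappa(S')=K$ and $\E\ln h(S')=\E\ln\Lambda-\Ent(S\mid X)$. By \eqref{eq:Lam}, \eqref{eq:side} and \eqref{eq:chord},
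\begin{equation}\label{eq:overlap}
\lambda\E|S\cap S'|\le F(-\lambda)-F(0)+(j+2)K\le\lambda N(-\lambda)+(j+2)K .
\end{equation}

Put $s_t=\Pr\{t\in S\mid X\}\ge p_t$. If $j=0$, then $\E|S\cap S'|=\E\sum_ts_t^2$, which gives \eqref{eq:rep0}. If $j\ge1$, then $S'\cap S_i=S\cap S_i$ for each $i$, so $S\cap S'$ contains $S\cap(S_1\cup\dots\cup S_j)$. The expected size of the latter is $\E\sum_ts_t[1-(1-s_t)^j]$. The summand is increasing in $s_t$, and \eqref{eq:repj} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
Given $X$, draw $C'$ from the conditional law of $C_\lambda$, independently of $A$. Then $(C',X)$ has the law of $(C_\lambda,X)$, so
\[
\E\ln g(C')=F(\lambda)+\lambda\E|C'|,\qquad\E\kappa(C')\le K .
\]
In Lemma \ref{lem:b} take $f=g$ and $a=\lambda$, and keep only the term $U=C'$. This gives
\[
F(\lambda)+\lambda\E|C'|-K-\lambda\E|C'\cap S|\le F(\lambda)+K,
\]
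that is, $\E|C'\setminus S|\le2K/\lambda$. By conditional independence,
\[
\E\sum_{t\in C_\lambda}(1-p_t)=\E\sum_t\Pr\{t\in C_\lambda\mid X\}(1-p_t)=\E|C'\setminus A|\le2K/\lambda+d .
\]
The second inequality in \eqref{eq:two} is \eqref{eq:rep0}. Finally, the sum in \eqref{eq:L2} equals $\sum_tp_t^2-|C_\lambda|+2\sum_{t\in C_\lambda}(1-p_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pow}]
We have $\E|R\cap A|=\E\sum_{t\in R}p_t$, and $p(1-p)^j\le1/(j+1)$ on $[0,1]$. By \eqref{eq:repj},
\[
\E|R\cap A|\le N(-\lambda)+\frac{(j+2)K}\lambda+\frac{\E|R|}{j+1}.
\]
This holds trivially for $j=0$ as well. The choice $j=\lfloor\sqrt{\lambda\E|R|/K}\rfloor$ gives \eqref{eq:conv}. Under \eqref{eq:crit}, $\E|R\setminus A|\le\alpha\E|R|$, so $\E|R|\le k/(1-\alpha)$. The upper bound in \eqref{eq:pow} follows.

For the lower bound, take $R=\{t:p_t\ge1-\alpha\}$, which satisfies \eqref{eq:crit}. Then
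\[
|R\cap A|\ge|C_\lambda|-|S\setminus A|-|C_\lambda\setminus R|,\qquad
|C_\lambda\setminus R|\le\frac1\alpha\sum_{t\in C_\lambda}(1-p_t).
\]
Take expectations and use \eqref{eq:two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adapt}}

Let $W$ be the sum of all the weights $w(U,T)$. It is positive because of the terms with $T=\emptyset$.

1. Define
\[
a_t=\sum_{(U,T):\,t\in T}\frac{w(U,T)}{|U|},\qquad b_t=\sum_{(U,T):\,t\in U\setminus T}\frac{w(U,T)}{|U|},\qquad W_t=\sum_{(U,T):\,t\notin T}w(U,T).
\]
Neither $b_t$ nor $W_t$ involves $X_t$, and $0<W_t\le W$. Let $t\notin A$, and let $\E_t$ denote integration over $X_t\sim P_0$ with the other observations fixed. For $t\in T$ we have $\E_tw(U,T)=e^{-\lambda}w(U,T\setminus\{t\})$. Hence $\E_ta_t=e^{-\lambda}b_t$ and $\E_tW\le(1+e^{-\lambda})W_t$. By \eqref{eq:e} and Jensen's inequality,
\[
\E_te_t\le\frac{b_t}{(1+e^{-\lambda})W_t}\le\frac{b_t}{\E_tW}\le\E_t\frac{b_t}W .
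\]
Since $\sum_tb_t\le W$, it follows that $\sum_{t\notin A}\E e_t\le1$. By self-consistency, $|\hat R\setminus A|/(|\hat R|\vee1)\le\alpha\sum_{t\notin A}e_t$, which proves part 1.

2. We may assume $D<\infty$. Since $W\ge e^{-\lambda|C_\lambda|}\Theta f(C_\lambda)$, Lemma \ref{lem:a} with $f'=g$ gives
\begin{equation}\label{eq:W}
\E\ln W\ge F(\lambda)-K-D .
\end{equation}
Put
\[
\varphi(U,T)=(\lambda-\ln4)|T|-2\lambda|T\cap A|+|U|\ln(4/3),\qquad
\tilde f(T)=2^{-|T|}\sum_{U\supset T}(2/3)^{|U|}f_U(T).
\]
Then $\tilde f$ is a density, because $\sum_{T\subset U}2^{-|T|}=(3/2)^{|U|}$. Moreover,
\[
\sum_{(U,T)}we^\varphi=\sum_T\tilde f(T)e^{-\kappa(T)-2\lambda|T\cap A|}.
\]
By Jensen's inequality, Lemma \ref{lem:b}, \eqref{eq:W} and \eqref{eq:chord},
\[
\E\langle\varphi\rangle\le\E\ln\langle e^\varphi\rangle\le F(2\lambda)-F(\lambda)+2K+D\le-\lambda N(2\lambda)+2K+D .
\]
As $\lambda\ge4$, we have $\varphi\ge-(\lambda+\ln4)|T\cap A|+|U|\ln(4/3)$. Using $|T\cap A|\le|A|$ and $K=k\ln2$, we obtain
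\begin{equation}\label{eq:TU}
\E\langle|T\cap A|\rangle\ge N(2\lambda)-\frac{3k+D}\lambda,\qquad\E\langle|U|\rangle\le8\lambda k+4D .
\end{equation}

Let $B$ be the set of $t\in A$ for which $\langle\one\{t\in T,\ |U|\le\lambda^2|A|\}\rangle\ge1/\lambda$. Summing these averages over $t\in A$ and using Markov's inequality,
\[
|B|+|A|/\lambda\ge\langle|T\cap A|\rangle-\langle|U|\rangle/\lambda^2 .
\]
For $t\in B$ we have $e_t\ge e^\lambda/(2\lambda^3|A|)\ge\lambda/(\alpha|A|)$. So if $|B|\ge|A|/\lambda$, then $B$ is self-consistent and $B\subset\hat R$. In either case, $|\hat R\cap A|\ge|B|-|A|/\lambda$. Combining the last two bounds on $|B|$ with \eqref{eq:TU} completes the proof.\qed

\subsection{Proofs for Gaussian signals}

Write $u_t=\mu X_t-\mu^2/2$. For $t\in A$, $u_t=\mu^2/2+\mu Z_t$. If $Q$ is a probability on $\cL$, then $Q(T)\exp(\sum_{t\in T}u_t)$ is a density. So by Lemma \ref{lem:a}, for every random $T\in\cL$ with $T\subset S$,
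\begin{equation}\label{eq:code}
F(a)\ge\E\Bigl[\ln Q(T)+\sum_{t\in T}(u_t-a)\Bigr]-K .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We first show that, for all real $a$,
\begin{equation}\label{eq:FG}
|F(a)-\Gamma(\mu^2/2-a)|\le K+\mu\sqrt{2kK}+\mu^2d\le3\delta k\mu^2 .
\end{equation}
Take a maximizer $T$ in \eqref{eq:Gamma} at $\beta=\mu^2/2-a$, realized so that $(T,A)$ is independent of $Z$. Let $Q$ be its law. Since $\E\sum_{t\in T}u_t=\mu^2\E|T\cap A|-\mu^2\E|T|/2$, inequality \eqref{eq:code} gives $F(a)\ge\Gamma(\mu^2/2-a)-\mu^2d-K$.

For the other direction, let $g_0$ be the law of $\tau$. Given $A$, the density of $X_T$ is $h^A(T)=\exp(\sum_{t\in T\cap A}u_t)$. For $T\subset S$, the ratio $g(T)/g_0(T)$ is also a probability density in $X_T$, so $g(T)/[g_0(T)h^A(T)]$ has conditional mean 1. Summing over $T\subset S$ and using Jensen's inequality,
\[
\E\max_{T\subset S}\ln\frac{g(T)}{g_0(T)h^A(T)}\le K .
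\]
Next, by the standard bound on Gaussian maxima and the Cauchy--Schwarz inequality,
\[
\E\max_{T\subset S}\sum_{t\in T\cap A}Z_t\le\E\sqrt{2|A|\kappa(S)}\le\sqrt{2kK}.
\]
Finally, $\E\ln g_0(C_a)\le-\Ent(C_a)$. Together these give
\[
F(a)\le(\mu^2/2-a)\E|C_a|-\Ent(C_a)+K+\mu\sqrt{2kK},
\]
and \eqref{eq:FG} follows.

Now take $\lambda=\eps\mu^2/4$. By \eqref{eq:chord}, \eqref{eq:FG} and the convexity of $\Gamma$,
\[
\frac{N(\lambda)}k\ge\gamma\Bigl((1-\eps)\frac{\mu^2}2\Bigr)-\frac{24\delta}\eps,\qquad
\frac{N(-\lambda)}k\le\gamma\Bigl((1+\eps)\frac{\mu^2}2\Bigr)+\frac{24\delta}\eps .
\]
Since $K/(k\lambda)\le4\delta^2/\eps$ and $d/k\le\delta$, Theorem \ref{thm:pow} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Take $\cL=2^I$, so that $\delta\to0$. For $\beta>0$, let $T$ be a maximizer in \eqref{eq:Gamma} with $\E|T|=k\gamma$, where $\gamma=\gamma(\beta)$. A random subset of $I$ with mean size $v\le k$ has entropy at most $v\ln(e|I|/v)\le vL+k$. Applying this to $A\setminus T$,
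\begin{equation}\label{eq:HA}
\Ent(A)\le\Ent(T)+(1-\gamma)kL+k .
\end{equation}
Comparing $T$ with the competitor $A$ gives $\beta k(1-\gamma)\le\Ent(A)-\Ent(T)$. Hence $\gamma\ge1-\Ent(A)/(\beta k)$ and, by \eqref{eq:HA}, $(\beta-L)(1-\gamma)\le1$. Comparing $T$ with $\emptyset$ gives $\Ent(T)\le\beta k\gamma$, so by \eqref{eq:HA}, $(L-\beta)\gamma\le L-\Ent(A)/k+1$. Apply Theorem \ref{thm:gauss} and let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hmm}}

Let $I_1,\dots,I_J$ be the runs of $A$ in $\{1,\dots,n\}$, from left to right, with lengths $\ell_1,\dots,\ell_J$. Put $\nu=k/m$, so that $\E J=\pi+(n-1)\pi/m\sim\nu$. In the two-sided chain, the run through a given false null has the size-biased law of $\ell$. Truncation affects only the runs through $0$ and $n+1$, which cover at most $2\pi m=o(k)$ sites of $I$ on average. Therefore, uniformly over functions $0\le\phi\le1$,
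\begin{equation}\label{eq:runs}
\frac1k\,\E\sum_j\ell_j\phi(\ell_j)=\frac1m\,\E[\ell\phi(\ell)]+o(1).
\end{equation}

Cut $I$ into consecutive blocks of length $b\le m$, the last possibly shorter, and let $\cL$ consist of the unions of blocks. Let $B_j$ be the union of the blocks that meet $I_j$. Then $S=\bigcup_jB_j$ has at most $|A|/b+2J$ blocks, so
\begin{equation}\label{eq:Kd}
K=O(k/b),\qquad d=O((b-1)\nu).
\end{equation}
For fixed $T\in\cL$, let $\rho(T)=\Pr\{T\subset S\}$.

\begin{lemma}\label{lem:cost}
There are functions $\xi_1,\xi_2\ge0$ of $A$, with $\E\xi_1=O(\nu)$ and $\E\xi_2=O(\nu\ln(2m/b))$, and a probability $Q$ on $\cL$, such that the following hold.

1. If $T\in\cL$, $T\subset S$, and $T$ meets $i$ of the sets $B_j$, then $-\ln\rho(T)\ge iL-\xi_1$.

2. If $T$ is the union of $i$ of the sets $B_j$, then $-\ln Q(T)\le iL+\xi_2$.
\end{lemma}

\begin{proof}
We may assume that $\pi\le1/4$ and $m\le n$.

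1. Call run $j\ge2$ crowded if $\min I_j-\max I_{j-1}\le2b+2mL$. Since $q\le2\pi/m$, the number $J'$ of crowded runs has mean at most $q(2b+2mL)\E J=O(\nu\pi L)$. For each uncrowded $j$ with $T\cap B_j\ne\emptyset$, choose one block of $T$ in $B_j$. There are at least $i-J'$ chosen blocks, at mutual distances greater than $2mL$.

The eigenvalue $r=1-q-1/m$ satisfies $|r|\le1-1/(2m)$. Consider an independent copy of the chain. Given its past up to the end of one chosen block, it is in state 1 at the first site of the next with probability at most $\pi+|r|^{2mL}\le2\pi$. It visits state 1 in that block with probability at most $2\pi+bq\le4\pi$. The last bound also holds for the first chosen block. Hence $\rho(T)\le(4\pi)^{i-J'}$, and we can take $\xi_1=LJ'+J\ln4$.

2. Let $Q$ be the law of a two-state chain on the blocks, started in state 0 before the first block, with entry probability $q_0=\pi b/m$ and exit probability $q_1=b/(2m)$. The set $T$ has at most $i$ components and at most $|A|/b+2J$ blocks. So
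\[
Q(T)\ge(1-q_0)^{\lceil n/b\rceil}(q_0q_1)^i(1-q_1)^{|A|/b+2J}.
\]
Using $-\ln(1-x)\le2x$ for $x\le1/2$, we can take $\xi_2=4\nu+J\ln(2m^2/b^2)+|A|/m+2J$.
\end{proof}

It suffices to prove the convergence along an arbitrary sequence of values of $\mu$. Passing to a subsequence, we may assume that $y=m\mu^2/(2L)\to y_0\in[0,\infty]$, and that $m$ is either bounded or tends to infinity. The argument of $\Phi$ in \eqref{eq:Psi} is
\begin{equation}\label{eq:arg}
\sqrt{L/2}\,\bigl(s^{1/2}-s^{-1/2}\bigr),\qquad s=y\ell/m .
\end{equation}

\emph{Case 1: $y_0>0$ and $m$ is bounded.} Then $\mu\to\infty$. Take $b=1$, so that $\cL=2^I$. Put $G_j=\sum_{t\in I_j}u_t$ and
\[
\tilde F(a)=\E\sum_j(G_j-a\ell_j-L)_+,\qquad\tilde N(a)=\E\sum_j\ell_j\one\{G_j-a\ell_j>L\}.
\]
These functions also satisfy \eqref{eq:chord}. We claim that $F(a)=\tilde F(a)+O(k)$, uniformly for $|a|\le\mu^2/4$.

For the lower bound, apply \eqref{eq:code} and part 2 of Lemma \ref{lem:cost} to the union of the runs with $G_j-a\ell_j>L$. For the upper bound, note that $g(T)\le\rho(T)\exp(\sum_{t\in T}u_t)$. By part 1 of the lemma, for $T\subset A$,
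\[
\ln g(T)-a|T|\le\sum_j(G_j-a\ell_j-L)_++\sum_{t\in A}(a-u_t)_++\xi_1 .
\]
Given $A$, each term of the second sum has mean at most $\mu\E(Z_1-\mu/4)_+$, which is bounded in $\mu$. This proves the claim.

Let $|a|=o(\mu)$ and $\lambda=\sqrt\mu$. By the claim and \eqref{eq:chord},
\[
\tilde N(a+\lambda)-O(k/\lambda)\le N(a)\le\tilde N(a-\lambda)+O(k/\lambda).
\]
Given $A$, $G_j\sim N(\mu^2\ell_j/2,\mu^2\ell_j)$. So by \eqref{eq:runs}, $\tilde N(a')/k$ is within $o(1)$ of the expression \eqref{eq:Psi} with the argument of $\Phi$ shifted by $-a'\sqrt\ell/\mu$. As $\E\ell^{3/2}$ is bounded, it follows that
\begin{equation}\label{eq:Nhmm}
N(a)/k=\Psi(\mu)+o(1)\qquad\text{whenever }|a|=o(\mu).
\end{equation}
Theorem \ref{thm:pow} with $\lambda=\sqrt\mu$ settles this case.

\emph{Case 2: $y_0>0$ and $m\to\infty$.} Take $b=\max\{1,\lfloor m/\sqrt L\rfloor\}$. Then $m/b\le2\sqrt L$, and \eqref{eq:Kd} gives $K=O(\nu\sqrt L)$ and $d=O(k/\sqrt L)$. Since $k\mu^2=2y\nu L$, we have $\delta\to0$ in Theorem \ref{thm:gauss}.

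Fix $z>0$ and put $\beta=zL/m$. Every random $T\subset S$ satisfies $\Ent(T)\ge-\E\ln\rho(T)$, and $|T|$ is at most $|S\setminus A|$ plus the total length of the runs $I_j$ with $T\cap B_j\neq\emptyset$. By part 1 of Lemma \ref{lem:cost},
\[
\Gamma(\beta)\le\E\sum_j(\beta\ell_j-L)_++\beta d+\E\xi_1 .
\]
Conversely, let $T$ be the union of the $B_j$ with $\beta\ell_j>L$. Since $\Ent(T)\le-\E\ln Q(T)$, part 2 gives
\[
\Gamma(\beta)\ge\E\sum_j(\beta\ell_j-L)_+-\E\xi_2 .
\]
All the error terms are $o(\nu L)$. Also, $\ell/m$ converges to a standard exponential variable, with bounded second moment. By \eqref{eq:runs},
\[
\frac{\Gamma(zL/m)}{\nu L}=\E(z\ell/m-1)_++o(1)\to ze^{-1/z}.
\]
The left side is convex in $z$ and the limit is differentiable, so the right derivatives converge:
\[
\gamma(zL/m)\to(1+1/z)e^{-1/z}.
\]
By Theorem \ref{thm:gauss} and the monotonicity of $\gamma$, $\Pow(\alpha)/k\to(1+1/y_0)e^{-1/y_0}$, which is read as 1 if $y_0=\infty$. By \eqref{eq:arg}, $\Psi(\mu)\to\int_{1/y_0}^\infty xe^{-x}\,dx$, which is the same number.

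\emph{Case 3: $y_0=0$.} Splitting according to whether $s\le1/2$ in \eqref{eq:arg}, and using $\E\ell^2\le2m^2$, we get $\Psi(\mu)\le4y+o(1)$ for any sequence $\mu$. In particular, $\Psi(\mu)\to0$ here.

The upper bounds in Cases 1 and 2 hold for all randomized procedures with $\E|R|\le k/(1-\alpha)$. The best power in this class is nondecreasing in $\mu$, because $cX+\sqrt{1-c^2}\,Z'$, with $0<c<1$ and $Z'$ an independent copy of $Z$, has signal strength $c\mu$. Raising $\mu$ until $y=z$ shows that $\limsup\Pow(\alpha)/k\le4z$ for every $z>0$. This completes the proof.\qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

The risk used in \cite{AC,ACR} is the sum of the FDR and the false negative rate,
\[
\mathfrak R(R)=\E\Bigl[\frac{|R\setminus A|}{|R|\vee1}+\frac{|A\setminus R|}{|A|\vee1}\Bigr].
\]
The core determines its minimum over all procedures, with no restriction on the number of rejections.

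\begin{prop}
Consider a sequence of models satisfying Assumptions 1 and 2, with $|A|/k\to1$ in probability and $d/k\to0$. Suppose that, for some sequence $\lambda>0$, we have $K/(\lambda k)\to0$ and $N(\pm\lambda)/k\to x$. Then $\inf_R\mathfrak R(R)\to1-x$.
\end{prop}

\begin{proof}
Since $|A|/k$ has mean 1, it converges to 1 in $L^1$. So the false negative rate is $1-\E|R\cap A|/k+o(1)$, uniformly in $R$. By \eqref{eq:pow}, the oracle at level $\alpha$ has risk at most $\alpha+1-x+o(1)$, and $\alpha$ is arbitrary.

Conversely, fix $M>1$ and replace $R$ by $\emptyset$ whenever $|R|>Mk$. On that event, the false discovery proportion of $R$ is at least $1-|A|/(Mk)$, so the risk increases by at most $1/M$. By \eqref{eq:conv}, the new procedure has $\E|R\cap A|\le(x+o(1))k$. Let $M\to\infty$.
\end{proof}

\end{document}
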